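# $\pi^-p\to\eta^{(\prime)}\pi^-p$ from the resonance to the double-Regge region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fits to high-mass $\eta^{(\prime)}\pi$ production, including the one that reported an exotic Reggeon, take the central vertex from the dual model. We derive the constraints that the resonance region places on a general vertex. Crossing gives an exact, invertible map between the vertex at a pole of the top Reggeon and the helicity amplitudes of the corresponding resonance. With the couplings fitted in 2021, the dual vertex predicts an $M=2$ to $M=1$ intensity ratio of $0.05$–$0.12\%$ for the $a_2(1320)$, against about $5\%$ measured. We give a vertex that removes this discrepancy. We also obtain finite energy sum rules which, in the fast-$\pi$ region, involve only the $\eta^{(\prime)}\pi$ partial waves. Finally, we construct a crossing-symmetric narrow-resonance amplitude for all masses and angles. In its minimal form, the mismatch between forward and backward couplings equals the coupling of the exotic Reggeon.

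## I. Introduction

The odd partial waves of the $\eta^{(\prime)}\pi$ system have quantum numbers that no $q\bar q$ pair can carry, which makes this system a natural place to look for hybrid mesons. COMPASS measured these waves in pion diffraction at 191 GeV [1], and a coupled-channel analysis traced the $P$-wave structures to one pole, the $\pi_1(1600)$ [2].

Bibrzycki *et al.* [3] described the data between 2.4 and 3.0 GeV with the double-Regge amplitude of Shimada, Martin and Irving [4], and attributed the forward-backward asymmetry to flavor singlet exchange. COMPASS and JPAC have since fitted the events up to 6 GeV with the same amplitude multiplied by exponential form factors. They found an odd-signature, hence exotic, top exchange at $9.9\sigma$ in $\eta\pi$ and $5.5\sigma$ in $\eta'\pi$ [5,6]. Both analyses fix the central vertex to its dual-model form. Both leave the analytic connection with the resonance region to future work.

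Here we establish that connection for a general vertex. Several ingredients are classical. Integral representations of the vertex, its two-term structure, and its reduction to helicity couplings at integer spin are found in Refs. [7,8]. The dual five-point amplitude and its Regge limits are due to Refs. [9]. Hoyer and Kwieciński [10] argued that finite energy sum rules [11] extend to Reggeon-particle scattering and constrain one of the two terms of the vertex. Sum rules for elastic $\pi\eta$ scattering were discussed in Ref. [12]. What we exploit in addition is that the beam and the final pion are related by crossing. Every pole exchanged in the fast-$\eta$ region is therefore also produced, and measured, in the same experiment.

Section II introduces the partial waves and the crossing relation, and Section III the general double-Regge amplitude. The pole conditions are derived in Section IV and the sum rules in Section V. Section VI gives an amplitude for all masses. We compare with published results in Section VII and conclude in Section VIII. Two calculations are left to the Appendices.

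## II. Partial waves and crossing

We consider

$$\pi^-(q)+p(p_1)\to\eta(k_\eta)+\pi^-(k_\pi)+p(p_2),$$

where $\eta$ stands for either $\eta$ or $\eta'$. The invariants are those of Ref. [3]. In particular, $m^2=(k_\eta+k_\pi)^2$, $t_\eta=(q-k_\eta)^2$, $t_\pi=(q-k_\pi)^2$ and $t_p=(p_1-p_2)^2$ satisfy $m^2+t_\eta+t_\pi=2m_\pi^2+m_\eta^2+t_p$.

We ignore the nucleon spins and work at leading order in the total energy squared $s$. The momentum fractions $x_\pi=s_{\pi p}/s$ and $x_\eta=s_{\eta p}/s=1-x_\pi$ are held fixed. The amplitude is a sum over bottom exchanges with trajectory $\alpha_2(t_p)$,

$$A=K\sum_{\mathbb P,f_2}\mathcal N\,F,\qquad \mathcal N=\Gamma(1-\alpha_2)\,\xi(\alpha_2)\,(\alpha's)^{\beta},\qquad \beta=\alpha_2-1. \tag{1}$$

Here $\xi(\alpha)=(1+e^{-i\pi\alpha})/2$, $\alpha'$ is a scale parameter, and $K=2s\sqrt{-t_p}\,k\sin\theta\sin\phi$.

The angles are those of the $\eta$ in the Gottfried-Jackson frame. From now on $k$ and $q$ denote the breakup and beam momenta in that frame, where the recoil moves along $-(\sin\epsilon,0,\cos\epsilon)$. With $z=\cos\theta$ and $w=\sin\theta\cos\phi$, the kinematics of Ref. [3] become

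$$\begin{aligned}t_\eta&=m_\pi^2+m_\eta^2-2E_qE_\eta+2qkz, & q\sin\epsilon&=\sqrt{-t_p},\\ m\,x_\pi&=E_\pi-k(z\cos\epsilon+w\sin\epsilon), & 2mq\cos\epsilon&=m^2+t_p-m_\pi^2.\end{aligned} \tag{2}$$

At fixed $m$ and $t_p<0$, the map $(z,w)\to(t_\eta,x_\pi)$ is affine and invertible.

The angular functions $\sqrt2\,Y_L^M(\theta,0)\sin M\phi$, with Condon-Shortley phases, equal $\sin\theta\sin\phi\;Q_{LM}$, where

$$Q_{LM}(z,w)=n_{LM}\,\frac{d^MP_L(z)}{dz^M}\,\frac{(w+d)^M-(w-d)^M}{2d},\qquad d^2=z^2+w^2-1, \tag{3}$$

$$n_{LM}=(-1)^M\left[\frac{(2L+1)(L-M)!}{2\pi(L+M)!}\right]^{1/2}.$$

Each $Q_{LM}$ is a polynomial of degree $L-1$. The first ones are $Q_{11}=-\sqrt{3/4\pi}$, $Q_{21}=-\sqrt{15/4\pi}\,z$ and $Q_{22}=\sqrt{15/4\pi}\,w$. We expand

$$F=\sum_{L,M}a_{LM}(m^2)\,Q_{LM}(z,w), \tag{4}$$

so that the measured waves are $f_{LM}\propto k^{3/2}\sum_{\mathbb P,f_2}\mathcal N a_{LM}$.

To state crossing, take the meson momenta as incoming, $(k_1,k_2,k_3)=(q,-k_\pi,-k_\eta)$. Let $\sigma_i$ be the squared mass of the pair that excludes meson $i$, and let $X_i=(p_1+p_2)\cdot k_i/s$. In our reaction

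$$\sigma=(m^2,t_\eta,t_\pi),\qquad X=(1,-x_\pi,-x_\eta).$$

The factor $K\propto\varepsilon(p_1+p_2,k_1,k_2,k_3)$ is odd under $p_1\leftrightarrow-p_2$ and under $k_1\leftrightarrow k_2$. The amplitude is even under the first operation because the bottom exchange has even signature. It is even under the second by Bose symmetry, because the exchange is isoscalar. Writing $[u]^\beta\equiv\mathrm{sgn}(u)|u|^\beta$, we have

$$F(\sigma;\ell X)=[\ell]^\beta F(\sigma;X),\qquad F\big|_{1\leftrightarrow2}=-F. \tag{5}$$

## III. Double-Regge model

Let $(t,x)=(t_\eta,x_\pi)$ in the fast-$\eta$ region and $(t,x)=(t_\pi,x_\eta)$ in the fast-$\pi$ region. The double-Regge limit is $\omega\equiv\alpha'm^2\to\infty$ at fixed $t$ and $\kappa=\omega x$. We write a top exchange with trajectory $\alpha_1(t)$ and signature $\tau$ as $F=c\,W$, with

$$W=\frac12\int_0^\infty dy\;y^{-\alpha_1}\left[e^{\omega y}H(y,x)+\tau\,e^{-\omega y}H(y,-x)\right]. \tag{6}$$

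The first term is continued from $\omega<0$ through the upper half-plane. Both terms are continued in $\alpha_1$ where needed. The coupling $c$ and the vertex function $H$ may depend on $t$ and $t_p$.

We require $H$ to be real and locally integrable, with $H(\ell y,\ell x)=[\ell]^\beta H(y,x)$. We also require that $H(r,1)$ continue analytically to $\mathrm{Re}\,r\ge0$, and that

$$H=[x]^\beta\sum_j h_j\left(\frac yx\right)^j\quad(|y|<|x|),\qquad H=[y]^\beta\sum_j g_j\left(\frac xy\right)^j\quad(|x|<|y|). \tag{7}$$

Any finite number of coefficients can be chosen freely. Indeed, take $H=P\,(x^2+xy+y^2)^{(\beta+1-2n)/2}$, with $P$ a homogeneous polynomial of degree $2n-1$. Its first $n$ coefficients fix $h_0,\dots,h_{n-1}$ through a triangular system, and its last $n$ fix $g_0,\dots,g_{n-1}$.

With $\delta=\alpha_1-\alpha_2$, Appendix A gives

$$W=\frac{e^{-i\pi\delta}+\tau}{2}\,\omega^\delta\sum_jg_j\,\Gamma(-\delta-j)(-\kappa)^j+x^{-\delta}\,V(\kappa), \tag{8}$$

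where $V$ is real and entire. This is the two-term form required by the absence of simultaneous discontinuities in overlapping channels [8]. The poles of the two terms at integer $\delta$ cancel, since Eq. (6) has none. Only the first term has a cut in $m^2$. With $\mathrm{Disc}$ denoting the jump divided by $2i$,

$$\mathrm{Disc}\,W=\frac\pi2\,\omega^\delta\sum_j\frac{g_j\,\kappa^j}{\Gamma(1+\delta+j)}. \tag{9}$$

Appendix A also shows that the dual amplitude of Refs. [3,4] is exactly the case

$$H_{\rm dual}=[x+y]^\beta,\qquad h_j=g_j=\binom\beta j. \tag{10}$$

Information on the vertex is needed even to determine the signature. The general two-term form is

$$\omega^\delta\left[i^{(1-\tau)/2}e^{-i\pi\delta/2}\,U(\kappa)+\kappa^{-\delta}V(\kappa)\right],$$

with $U$ and $V$ real and regular at $\kappa=0$. For noninteger $\delta$,

$$i\,e^{-i\pi\delta/2}=-\cot\frac{\pi\delta}2\;e^{-i\pi\delta/2}+\csc\frac{\pi\delta}2. \tag{11}$$

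An odd-signature term therefore equals an even-signature one with the same trajectory, after the replacements

$$U\to-U\cot\frac{\pi\delta}2,\qquad V\to V+\kappa^\delta U\csc\frac{\pi\delta}2.$$

The new $V$ fails only to be regular at $\kappa=0$. At fixed $t$ and $t_p$, the physical values of $\kappa$ fill a bounded interval with $\kappa\ge\alpha'm_\pi^2$. On that interval, real polynomials approximate the new $V$ uniformly by the Weierstrass theorem. With an unrestricted vertex, high-mass data of finite precision at given $t$ and $t_p$ cannot distinguish the two signatures.

## IV. Constraints from the resonance poles

The coefficients $h_j$ are measured in resonance production. Consider an $\eta\pi$ resonance of spin $J$, with $a_{JM}\simeq\gamma_M/(m_J^2-m^2)$. By Eqs. (2)–(4),

$$F\simeq\frac{R(t_\eta,x_\pi)}{m_J^2-m^2},\qquad R=\sum_{M=1}^J\gamma_MQ_{JM},$$

where $R$ is a polynomial of degree $J-1$. For general $X$ the residue is $[X_1]^\beta R(\sigma_2,-X_2/X_1)$. Equation (5) then gives the pole in the crossed channel,

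$$F\simeq\frac{x_\pi^\beta\,R(m^2,1/x_\pi)}{m_J^2-t_\eta}. \tag{12}$$

In the double-Regge limit $m^2$ and $1/x_\pi$ grow at the same rate. Only the homogeneous part $R^{\rm top}$ of degree $J-1$ survives.

The same pole arises in Eq. (6) from the endpoint $y=0$. The second term in the bracket is $-\tau$ times the first one evaluated at $-y$. Extracting the coefficient of $y^{J-1}$, we find

$$W\simeq\frac{1+\tau(-1)^J}{2}\,\frac{x^\beta}{J-\alpha_1}\sum_{j=0}^{J-1}\frac{h_j\,x^{-j}\,\omega^{J-1-j}}{(J-1-j)!}.$$

For the trajectory through the resonance, which has $\tau=(-1)^J$ and slope $\alpha_1'$, comparison with Eq. (12) yields

$$R^{\rm top}(t_\eta,x_\pi)=\frac c{\alpha_1'}\sum_{j=0}^{J-1}\frac{h_j\,x_\pi^j\,(\alpha't_\eta)^{J-1-j}}{(J-1-j)!}. \tag{13}$$

It remains to separate the helicities. At top degree we may replace $t_\eta\to2qkz$, $x_\pi\to-k(z\cos\epsilon+w\sin\epsilon)/m$ and $d^2\to z^2+w^2$. Choose $z=1$ and $w=(\chi-\chi^{-1})/2$. Then $w+d=\chi$ and $w-d=-\chi^{-1}$, so that

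$$(\chi+\chi^{-1})\,Q_{JM}^{\rm top}=n_{JM}\frac{(2J-1)!!}{(J-M)!}\left[\chi^M-(-\chi)^{-M}\right].$$

Each positive power of $\chi$ thus isolates one helicity. Denoting by $[\chi^M]$ the coefficient of that power, we obtain

$$\gamma_M=\frac{c\,k^{J-1}(J-M)!}{\alpha_1'\,n_{JM}(2J-1)!!}\sum_{j=M-1}^{J-1}\frac{h_j\,(2\alpha'q)^{J-1-j}}{(-m)^j\,(J-1-j)!}\;[\chi^M]\left\{(\chi+\chi^{-1})\left(\cos\epsilon+\frac{\chi-\chi^{-1}}2\sin\epsilon\right)^j\right\}. \tag{14}$$

The kinematic quantities are evaluated at $m=m_J$, while $c$ and $h_j$ are evaluated at $t=m_J^2$.

This system is triangular, and its diagonal entries are nonzero for $t_p<0$. Hence the $J$ helicity amplitudes of the resonance and the $J$ vertex coefficients $ch_0,\dots,ch_{J-1}$ determine each other. No duality average or matching energy is involved.

For $J=2$, Eq. (14) gives

$$\rho\equiv\frac{\gamma_2}{\gamma_1}=\frac{h_1\sin\epsilon}{2\alpha'mq\,h_0-h_1\cos\epsilon}. \tag{15}$$

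The coupling and any multiplicative form factor cancel in this ratio.

## V. Finite energy sum rules

The coefficients $g_j$ are constrained at spacelike $t$. At fixed $t=t_\pi$, define

$$\nu=\frac{\sigma_1-\sigma_2}2,\qquad \zeta=\frac{-2X_3}{X_1-X_2},\qquad \Phi=\frac{F}{[(X_1-X_2)/2]^\beta}. \tag{16}$$

At fixed $t=t_\eta$, interchange the labels 2 and 3. In both cases $x=\zeta/(1+\zeta/2)$ and $\Phi=(1+\zeta/2)^\beta F$.

We make four assumptions, which follow the analytic structure of Refs. [8,10].

1. Near $\zeta=0$, $\Phi$ is a regular part $\sum_j\Phi_j(\nu,t)\zeta^j$ plus noninteger powers of $\zeta$. The latter have no discontinuity in $\nu$, as in Eq. (8).
2. Each $\Phi_j$ is analytic in $\nu$, apart from the right- and left-hand cuts.
3. On the circle $|\nu|=\Lambda$, $\Phi_j$ differs by at most $\varepsilon_j$ from a sum of Regge terms, daughters included.
4. The partial wave series of the discontinuity converges near $\zeta=0$. This is automatic if finitely many waves have an absorptive part.

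By Eq. (8), each Regge term in $\Phi_j$ has the form

$$\tfrac12\,c\,g_j\,\Gamma(-\delta-j)\,(-\alpha'\nu)^j\left[(-\alpha'\nu)^\delta+\tau(\alpha'\nu)^\delta\right].$$

Let $D_j$ and $\bar D_j$ be the right-hand discontinuities of $\Phi_j(\nu)$ and $(-1)^j\Phi_j(-\nu)$, respectively. Equation (4) gives

$$D_j=\sum_{L,M}\mathcal K^j_{LM}\,\mathrm{Disc}\,a_{LM},\qquad \mathcal K^j_{LM}=[\zeta^j]\left\{(1+\zeta/2)^\beta\,Q_{LM}(z,w)\right\}. \tag{17}$$

The kernels are explicit. By Eq. (2), $z$ does not depend on $\zeta$, and $w=(E_\pi-mx_\pi-kz\cos\epsilon)/(k\sin\epsilon)$.

Cauchy's theorem for $\nu^n\Phi_j$, with $n\ge0$, reads

$$\int^\Lambda d\nu\,\nu^n\left[D_j+(-1)^{n+j+1}\bar D_j\right]=-\frac1{2i}\oint_{|\nu|=\Lambda}d\nu\,\nu^n\Phi_j,$$

where each discontinuity is integrated from its own threshold. Integrating the Regge terms around the circle, we obtain

$$\int^\Lambda d\nu\,\nu^n\left[D_j+\tau\bar D_j\right]=2\sum_{i:\,\tau_i=\tau}S_i^{nj},\qquad\tau=(-1)^{n+j+1}, \tag{18}$$

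$$S_i^{nj}=\frac{\pi\,c_i\,g_j^{(i)}\,\Lambda^{n+1}(\alpha'\Lambda)^{\delta_i+j}}{2\,\Gamma(1+\delta_i+j)\,(\delta_i+j+n+1)}.$$

The error in Eq. (18) is at most $\pi\Lambda^{n+1}\varepsilon_j$.

At fixed $t_\pi$, the exchange $1\leftrightarrow2$ reverses $\nu$ and $\zeta$. By Eq. (5), it leaves $\Phi$ unchanged. Therefore $\bar D_j=D_j$, and the sum rules close:

$$\sum_{L,M}\int^\Lambda d\nu\,\nu^n\,\mathcal K^j_{LM}\,\mathrm{Disc}\,a_{LM}=\sum_{i=\mathbb P,f_2,\dots}S_i^{nj},\qquad n+j\ \text{odd}. \tag{19}$$

The left side contains only $\eta\pi$ waves, the exotic ones included. Their discontinuities, also below the physical threshold, are to be taken from an analytic parametrization such as that of Ref. [2].

There is a sum rule for every $g_j$. Within the class (7), the $g_j$ determine $H(r,1)$ for $|r|>1$, and then for $|r|<1$ by continuation through $r=1$. In principle they therefore fix both terms of Eq. (8), although only the lowest coefficients will be accessible in practice.

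At fixed $t_\eta$, $\bar D_j$ is the discontinuity in the $\pi\pi$ channel and is a separate input. For $n=j=0$, only odd-signature terms appear on the right side of Eq. (18). This sum rule probes $\kappa=0$, the point at which Section III showed the two signatures to differ. It requires no assumption on the shape of the vertex.

## VI. An amplitude for all masses

We now embed Eq. (6) in a narrow-resonance amplitude defined at every $m$, $\theta$ and $\phi$. Let $a,b$ label trajectories in the $\eta\pi$ channel, and $f$ those in the $\pi\pi$ channel. In this Section all of them are linear, with slope $\alpha'$ and intercept below one. They share a vertex function that is independent of $t$ and symmetric, $H(y,x)=H(x,y)$. Define

$$G_{ij}^{ab}=\frac12\int_0^1dv\;v^{-\alpha_a(\sigma_i)}(1-v)^{-\alpha_b(\sigma_j)}\,H\big((1-v)X_i,\,-vX_j\big). \tag{20}$$

For $H=H_{\rm dual}$ this is the single-Regge limit of the five-point dual amplitude [8,9]. With real constants $C_{ab}=C_{ba}$ and $E_{af}$, we set

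$$F=\sum_{a,b}C_{ab}\,G_{12}^{ab}+\sum_{a,f}E_{af}\left(G_{23}^{af}-G_{13}^{af}\right). \tag{21}$$

This amplitude has three properties.

*Crossing.* The substitution $v\to1-v$ gives $G_{ji}^{ba}=-G_{ij}^{ab}$. Together with the homogeneity of $H$, this proves Eq. (5).

*Resonances.* Expanding the integrands at $v=0$, we find near $\alpha_a(m^2)=n$

$$F\simeq\frac{\sum_bC_{ab}\,p_n(\alpha_b(t_\eta),x_\pi)-\sum_fE_{af}\,p_n(\alpha_f(t_\pi),x_\eta)}{2\,(n-\alpha_a)}, \tag{22}$$

$$p_n(\alpha,x)=\sum_{j=0}^{n-1}h_j\,x^j\,\frac{(\alpha-\beta+j)_{n-1-j}}{(n-1-j)!},$$

where $(\cdot)_l$ is the rising factorial. The residue is a polynomial of degree at most $n-1$. It thus contains only spins $L\le n$ and has no singularity in an overlapping channel. The same expansion applies to the poles in $t_\eta$ and $t_\pi$.

*Double-Regge limits.* Impose

$$\sum_aC_{ab}=\tau_b\sum_fE_{bf}\equiv c_b,\qquad c_f\equiv-\sum_aE_{af}. \tag{23}$$

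We prove in Appendix B that $F\to\sum_bc_bW_b$ in the fast-$\eta$ region, with signatures $\tau_b$. In the fast-$\pi$ region $F\to\sum_fc_fW_f$, with even signature.

Summing $E_{af}$ by rows and by columns gives

$$\sum_b\tau_b\,c_b+\sum_fc_f=0. \tag{24}$$

Conversely, any couplings that satisfy Eq. (24) can be realized. One takes $C_{ab}=c_a\delta_{ab}$ and any matrix $E$ with the required row and column sums.

With the $a_2$ and $f_2$ alone, Eq. (24) is the exchange degeneracy relation $c_{a_2}=-c_{f_2}$ quoted in Ref. [3]. Adding the $\pi_1$ trajectory, and using Eq. (22) with $n=1$ and $h_0=1$, we obtain

$$c_{\pi_1}=c_{a_2}+c_{f_2},\qquad F\simeq\frac{c_{a_2}+c_{f_2}}{\alpha'\,(m_{\pi_1}^2-m^2)}. \tag{25}$$

In this minimal amplitude, one number controls the breaking of exchange degeneracy, the exotic Reggeon and the exotic $P$-wave pole. Unlike Eq. (14), this relation depends on the assumed spectrum. One further trajectory, of arbitrarily low intercept, can balance Eq. (24) for any values of the other couplings.

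## VII. Results

### A. The dual vertex and the $M=2$ wave

We use the parameters of Ref. [3]: $\alpha'=0.8\ \mathrm{GeV}^{-2}$, $t_p=-0.2\ \mathrm{GeV}^2$, $\alpha_{\mathbb P}=1.08+0.25\,t_p$ and $\alpha_{f_2}=0.47+0.89\,t_p$. At $m=1.318$ GeV, Eq. (2) gives $\sin\epsilon=0.613$, $\cos\epsilon=0.790$ and $2\alpha'mq=1.537$. The dual vertex has $h_1/h_0=\beta$, so Eq. (15) predicts

$$\rho_{\mathbb P}=0.012,\qquad\rho_{f_2}=-0.207 \tag{26}$$

for the two bottom exchanges.

The Pomeron value is small for a structural reason. At $\alpha_2=1$, every $h_j$ with $j\ge1$ vanishes in Eq. (10). By Eq. (14), every $M\ge2$ amplitude on the parent trajectory then vanishes too.

The suppression holds throughout the measured range $0.1\le-t_p\le1\ \mathrm{GeV}^2$. Where $\beta\le0$, the inequality $q\ge\sqrt{-t_p}$ gives $|\rho_{\mathbb P}|\le|\beta|/(2\alpha'm\sqrt{-t_p})<0.081$. Elsewhere $0<\beta\le0.055$ and $2\alpha'mq>1.4$, so that $|\rho_{\mathbb P}|<0.05$. Thus $|\rho_{\mathbb P}|^2<0.7\%$ everywhere.

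With both exchanges present,

$$\rho=\frac{\rho_{\mathbb P}+u\,\rho_{f_2}}{1+u}, \tag{27}$$

where $u$ is the ratio of the $f_2$ and Pomeron contributions to the $M=1$ amplitude. At $s=359\ \mathrm{GeV}^2$, Eq. (1) gives $|\mathcal N_{\mathbb P}|=1.89$ and $|\mathcal N_{f_2}|=0.0209$. Their relative phase is $\pi(\alpha_{\mathbb P}-\alpha_{f_2})/2=66^\circ$. The denominators in Eq. (15) supply a further factor of $1.385$, so that

$$u=0.0153\,e^{i\,66^\circ}\,\frac{c_{a_2f_2}}{c_{a_2\mathbb P}}.$$

The six $\eta\pi$ fits in Table I of Ref. [3] have central values $7.9\le c_{a_2f_2}/c_{a_2\mathbb P}\le13.2$, or $0.12\le|u|\le0.20$. Our Table I shows the resulting predictions.

**Table I.** Ratio of the $M=2$ and $M=1$ $D$-wave intensities.

| Source | Ratio |
|---|---|
| Dual vertex, bottom $\mathbb P$ only | $0.015\%$ |
| Dual vertex, couplings of Ref. [3] | $0.05$–$0.12\%$ |
| Dual vertex, bottom $f_2$ only | $4.3\%$ |
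| COMPASS [1] | $(5.4\pm0.2)\%$ |

The measured value is integrated over $m$ and $t_p$. We use it as an estimate of $|\rho|^2$, since the $a_2(1320)$ dominates the $D$ wave and its $M=2$ component is confirmed in the $3\pi$ channel [13]. The fitted amplitudes fall short of this value by a factor of 40 or more.

The form factors of Refs. [5,6] do not change Eq. (26) and can only rescale $u$. For real couplings with $|u|\le1$, we have $|1+u|>0.91$ and $|u/(1+u)|<0.92$, hence $|\rho|^2<4.2\%$. Reaching $5\%$ would thus require $f_2$ exchange to exceed Pomeron exchange in $a_2$ production at 191 GeV.

The phase provides a further test. For real couplings, $u/(1+u)$ lies on a circle through 0 and 1 of diameter $1/\sin66^\circ$. Equation (27) then gives $\mathrm{Re}\,\rho<0.03$ for any values of the couplings. Reference [13] finds a relative phase within $20^\circ$ of zero, which means $\mathrm{Re}\,\rho\approx0.2$ if its sign convention is that of Section II. Under that condition, no choice of couplings rescues the dual vertex. The intensity tests do not depend on the convention.

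### B. A vertex consistent with the $a_2(1320)$

One additional term is enough:

$$H_\lambda=[x+y]^\beta+\lambda\,xy\,(x+y)\,(x^2+xy+y^2)^{(\beta-3)/2}. \tag{28}$$

The new term is odd, symmetric and homogeneous of degree $\beta$. Its singularities lie at $y/x=e^{\pm2\pi i/3}$, so it meets the conditions of Sections III and VI. The coefficients are $h_0=1$ and $h_1=\beta+\lambda$, and the $M=2$ wave no longer vanishes at $\alpha_2=1$.

The parameter $\lambda$ is fixed at the pole by inverting Eq. (15),

$$h_1=\frac{2\alpha'mq\,\rho}{\sin\epsilon+\rho\cos\epsilon}. \tag{29}$$

Neglecting the bottom $f_2$, we find $h_1\simeq0.45$ for $\rho=+0.23$ and $h_1\simeq-0.8$ for $\rho=-0.23$. If $\lambda$ keeps this size at spacelike $t$, it changes the $\kappa$ dependence, and hence the $\phi$ distribution, at leading power in $m^2$.

The $M=2$ wave also matters in the sum rules. For $j=0$ in Eq. (19), at the $a_2$ mass and $z=-1$, the kernel is evaluated at $w=-1.05$. The $a_2$ contribution is then proportional to $1-1.05\,\rho$. Omitting this $5\%$ wave would change it by about a quarter.

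### C. The exotic Reggeon

With $h_0=1$, the cases $J=1$ and $J=2$ of Eq. (14) give

$$\frac{c_{\pi_1}(m_{\pi_1}^2)}{c_{a_2}(m_{a_2}^2)}=\frac{\alpha'_{\pi_1}}{\alpha'_{a_2}}\,\frac k{\sqrt5}\left(2\alpha'q-\frac{h_1\cos\epsilon}m\right)\frac{\gamma_1^{\pi_1}}{\gamma_1^{a_2}} \tag{30}$$

for each bottom exchange. The kinematic factors and $h_1$ refer to the $a_2$ pole, and the unknown normalization of the data cancels. If the exchange found in Ref. [5] is the $\pi_1(1600)$ trajectory, its coupling must continue to the value that the $P$- and $D$-wave residues fix through Eq. (30), in both magnitude and sign.

## VIII. Summary and conclusions

We generalized the double-Regge amplitude for $\pi^-p\to\eta^{(\prime)}\pi^-p$ and tied its central vertex to the resonance region. The vertex is described by one real function $H$. Its expansion at one end is fixed by resonance helicity amplitudes through Eq. (14). Its expansion at the other end obeys the sum rules (18), which close on the $\eta^{(\prime)}\pi$ waves in the fast-$\pi$ region.

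The pole condition is already restrictive. The dual vertex nearly decouples the Pomeron from $M=2$, and the fits of Ref. [3] miss the measured $a_2(1320)$ ratio by a factor of at least 40. The vertex (28) repairs this with one parameter taken from resonance data. It also extends to the crossing-symmetric amplitude (21), which contains the resonances and both double-Regge limits.

These results rest on Regge pole dominance and, for the sum rules, on the assumptions listed in Section V. The amplitude (21) has zero widths and a common slope, so it does not cover the top Pomeron, whereas the sum rules do. The discrepancy in Table I is established at $t=m_{a_2}^2$, and its size at spacelike $t$ depends on how the vertex varies with $t$.

All our numbers come from inserting published values into closed formulas, and we have performed no fit. In particular, we have not determined how the significance of the exotic Reggeon changes with the corrected vertex. That requires repeating the event-based fit with Eq. (28), subject to Eqs. (29) and (30).

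## Appendix A: Series form of the double-Regge amplitude

For $\mathrm{Re}\,p>0$, let

$$I_\pm(p)=\int_0^\infty dy\,y^{-\alpha_1}e^{-py}H(y,\pm x).$$

Split the integral at $y=2x$. Below that point, expand the exponential. Above it, insert the second series of Eq. (7) and use

$$\int_{2x}^\infty dy\,y^{\gamma-1}e^{-py}=\Gamma(\gamma)\,p^{-\gamma}-\sum_n\frac{(-p)^n(2x)^{\gamma+n}}{n!\,(\gamma+n)},\qquad\gamma=-\delta-j.$$

For noninteger $\delta$ all the series converge absolutely, and

$$I_\pm=\sum_jg_j(\pm x)^j\,\Gamma(-\delta-j)\,p^{\delta+j}+x^{-\delta}\sum_n\frac{(-px)^n}{n!}\,\mu_n^\pm,$$

$$\mu_n^\pm=\int_0^2dr\,r^{n-\alpha_1}H(r,\pm1)-\sum_j\frac{(\pm1)^jg_j\,2^{n-\delta-j}}{n-\delta-j}.$$

The $\mu_n^\pm$ are the analytic continuations of $\int_0^\infty dr\,r^{n-\alpha_1}H(r,\pm1)$, and they grow at most geometrically with $n$. Since $2W=I_+(e^{-i\pi}\omega)+\tau I_-(\omega)$, Eq. (8) follows with

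$$V(\kappa)=\frac12\sum_n\left[\mu_n^++\tau(-1)^n\mu_n^-\right]\frac{\kappa^n}{n!}.$$

Equation (9) then follows from the reflection formula for the $\Gamma$ function.

For $H_{\rm dual}$ the moments are Euler beta functions,

$$\mu_n^+=B(n+1-\alpha_1,\delta-n),\qquad\mu_n^-=B(\alpha_2,\delta-n)-B(n+1-\alpha_1,\alpha_2).$$

The case $\alpha_2\le0$ is defined by continuation. The reflection formula gives

$$(-1)^n\mu_n^-=\mu_n^+\,\frac{\sin\pi\alpha_1-\sin\pi\delta}{\sin\pi\alpha_2}.$$

We also have the identity

$$\frac12\left[1+\frac{\sin\pi\alpha_1-\sin\pi\delta}{\sin\pi\alpha_2}\right]=\frac{\xi(\alpha_1)\,\xi(-\delta)}{\xi(\alpha_2)}.$$

Summing both series for $\tau=+1$, we find

$$\begin{aligned}W={}&\xi(\delta)\,\Gamma(-\delta)\,\omega^\delta\,{}_1F_1(1-\alpha_2,1+\delta,-\kappa)\\&+\frac{\xi(\alpha_1)\xi(-\delta)}{\xi(\alpha_2)}\,\frac{\Gamma(1-\alpha_1)\Gamma(\delta)}{\Gamma(1-\alpha_2)}\,x^{-\delta}\,{}_1F_1(1-\alpha_1,1-\delta,-\kappa).\end{aligned}$$

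Multiplied by $K\mathcal N$, this is the amplitude $T$ of Ref. [3], including its normalization. For $\tau=-1$, each of $\xi(\alpha_1)$ and $\xi(\pm\delta)$ is replaced by $\xi-1$.

## Appendix B: Double-Regge limit of Eq. (21)

As usual for narrow resonances, the limit is taken off the real axis. Fix $t_\eta\le0$ and $\kappa=|\kappa|e^{i\vartheta}$ with $0<\vartheta<\pi/2$, and let $x=x_\pi\to0^+$. We write $\delta=\alpha_b(t_\eta)-\alpha_2$.

**The term $G_{12}^{ab}$.** Set $v=e^{-xr}$ and $Y=(1-v)/x$. Then

$$G_{12}^{ab}=\frac{x^{-\delta}}2\int_0^\infty dr\;e^{(\alpha_a-1)xr}\,Y^{-\alpha_b}H(Y,v).$$

We continue in $m^2$ by rotating the contour to $\arg r=\psi$, with $\pi/2-\vartheta<\psi<\pi/2$.

No singularity of $H$ is crossed for small $x$. Where $|Y/v|\ge2$, the second series in Eq. (7) applies. Where $|Y/v|=|e^{xr}-1|/x<2$, we have $|r|<2/\cos\psi$. There $\arg(Y/v)=\arg r+O(x)$, so $Y/v$ lies in the right half-plane.

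On the rotated contour, with positive constants $C$ and $C'$ independent of $x$,

$$|H(Y,v)|\le C(|Y|+|v|)^\beta,\qquad1\le|Y|+|v|\le1+|r|,\qquad C'\min(|r|,1)\le|Y|\le|r|.$$

Since $(\alpha_a-1)x\to\kappa$ and $\mathrm{Re}(\kappa r)<0$, dominated convergence gives

$$x^\delta G_{12}^{ab}\to\frac12\int dr\;r^{-\alpha_b}e^{\kappa r}H(r,1).$$

With $y=xr$, this is the first term of Eq. (6).

**The term $G_{23}^{bf}$.** Set $v/(1-v)=\bar xr$, with $\bar x=x/(1-x)$. Then

$$G_{23}^{bf}=\frac{x^\beta\,\bar x^{\,1-\alpha_b}}2\int_0^\infty dr\;r^{-\alpha_b}(1+\bar xr)^{\alpha_b+\alpha_f-\beta-2}H(r,-1).$$

Here $\bar x\,\alpha_f(t_\pi)\to-\kappa$. The function $(1+\bar xr)^{1/\bar x}$ decreases with $\bar x$. For $\bar x\le\bar x_0$ and $\bar x_0$ small, the middle factor is therefore bounded by $(1+\bar x_0r)^{-\mathrm{Re}\,\kappa/(2\bar x_0)}$, which makes the integral converge. Dominated convergence gives the second term of Eq. (6), without the factor $\tau$.

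**The term $G_{13}^{af}$.** Set $r=(1-v)/v$. Then

$$G_{13}^{af}=\frac12\int_0^\infty dr\;r^{-\alpha_f}\,(1+r)^{\alpha_a+\alpha_f-\beta-2}H(r,x_\eta).$$

The sum $\alpha_a(m^2)+\alpha_f(t_\pi)$ stays fixed because the slopes are equal. The function multiplying $r^{-\alpha_f}$ is analytic for $\mathrm{Re}\,r\ge0$ and has a convergent expansion in powers for $|r|>1$.

Rotate the contour to $\arg r=\pi/2$ and split it at $|r|=r_0>1$. Integrate the outer part term by term, which performs the continuation in $m^2$. Since $-\alpha_f=\omega+O(1)$, both parts are bounded by a constant times $r_0^{\mathrm{Re}\,\omega}e^{-\pi\,\mathrm{Im}\,\omega/2}$. This is exponentially small once $\ln r_0<(\pi/2)\tan\vartheta$.

Adding the three terms and using Eq. (23) proves the fast-$\eta$ limit. For the fast-$\pi$ limit, interchange the labels 2 and 3. Then $G_{12}^{ab}$ is exponentially small, while $G_{13}^{af}$ and $G_{32}^{fa}=-G_{23}^{af}$ tend to the two terms of Eq. (6). Both enter Eq. (21) with coefficient $-E_{af}$, which gives even signature and the coupling $c_f$.
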